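\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Long directed paths in digraphs of given girth and minimum outdegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every digraph with girth at least $g$ and minimum outdegree at least $d\ge2$ contains a directed path of length at least $gd/(800\log_2d)$. This proves a conjecture of Cheng and Keevash, which is the corrected form of a conjecture of Thomass\'e, up to a factor of order $\log d$ for all $g$ and $d$. A bound of this order was known only for nearly regular digraphs. We also find a path of length at least $g(d/2-11\sqrt{d\ln\Delta})$, where $\Delta$ is the maximum indegree. Hence the conjecture holds whenever $\Delta\le e^{d/2000}$, and it holds with the best possible constant $1/2-o(1)$ when $\ln\Delta=o(d)$. In particular it holds for regular digraphs, which answers a question of Cheng and Keevash.
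\end{abstract}

\maketitle

\noindent{\bf Keywords:} directed path, minimum outdegree, girth, depth-first search, multiplicative weights

\section{Introduction}\label{SEC-intro}

Our terminology is that of \cite{BG} (see also Section~\ref{SEC-notation}). Digraphs are finite and non-empty and have neither loops nor parallel edges. Paths, walks and cycles are always directed, and their \emph{length} is their number of edges. The \emph{girth} of a digraph $D$ is the length of a shortest cycle, so the \emph{oriented graphs} are the digraphs of girth at least $3$. We write $\delta^+(D)$ for the minimum outdegree, $\Delta^-(D)$ for the maximum indegree and $\ell(D)$ for the length of a longest path.

Degree conditions for spanning cycles in oriented graphs are now well understood. Keevash, K\"uhn and Osthus \cite{KKO} proved that a large $n$-vertex oriented graph has a Hamilton cycle if all its indegrees and outdegrees are at least $(3n-4)/8$. Wang, Wang and Zhang \cite{WWZ} showed that the bound $(3n-1)/8$ forces every orientation of a Hamilton cycle. Both results need degrees linear in the order. When the order is unrestricted, the corresponding question is how long a path the degrees force. Every digraph satisfies $\ell(D)\ge\delta^+(D)$, and complete digraphs attain this bound. Jackson \cite{Jackson} proved that an oriented graph with all indegrees and outdegrees at least $d$ has a path of length $2d$. So excluding cycles of length $2$ doubles the bound, and one expects a further gain from each further excluded length.

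For the number of vertices, this expectation is the Caccetta--H\"aggkvist Conjecture \cite{CH}: a digraph with girth $g$ and minimum outdegree $d$ should have more than $(g-1)d$ vertices. Chv\'atal and Szemer\'edi \cite{CS} proved it up to a factor of about $2$. Thomass\'e (see \cite{Sullivan}) conjectured that such a digraph even has a path of length $(g-1)d$. The case $g=3$ was proved asymptotically by Ren, Xue and Yang \cite{RXY}, and exactly in the very recent preprint \cite{Elementary}. For larger girth the conjecture is false, as shown by Bai and Manoussakis \cite{BM} for even $g\ge4$ and by Cheng and Keevash \cite{CK} for all $g\ge4$. The counterexamples lose only a factor of about $2$, which led to the following corrected form.

\begin{conjecture}[\cite{CK}]\label{CONJ}
There is $c>0$ such that every digraph $D$ with girth $g$ and $\delta^+(D)\ge d$ satisfies $\ell(D)\ge cgd$.
\end{conjecture}

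For general digraphs Cheng and Keevash proved $\ell(D)\ge2d(1-1/g)$, and we know of no earlier bound that exceeds a constant multiple of $g+d$. For nearly regular digraphs they used the Local Lemma to obtain much more.

\begin{theorem}[\cite{CK}]\label{THM-CK}
For every $C>0$ there is $c>0$ such that every digraph $D$ with girth $g$, $\delta^+(D)\ge d\ge2$ and $\Delta^-(D)\le Cd$ satisfies $\ell(D)\ge cgd/\log d$.
\end{theorem}

Our main result removes the assumption on the indegrees. It proves Conjecture~\ref{CONJ} up to a logarithmic factor, with no restriction on the order of $D$ or on the relative sizes of $g$ and $d$.

\begin{theorem}\label{THM-main}
Let $g,d\ge2$ be integers. Every digraph $D$ with girth at least $g$ and $\delta^+(D)\ge d$ satisfies
\[
\ell(D)\ge\frac{gd}{800\log_2d}.
\]
\end{theorem}

Cheng and Keevash asked whether Conjecture~\ref{CONJ} holds at least for regular digraphs. Our second result shows that it holds even when the indegrees are exponential in $d$.

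\begin{theorem}\label{THM-indegree}
Let $g,d\ge2$ be integers. Every digraph $D$ with girth at least $g$, $\delta^+(D)\ge d$ and $\Delta^-(D)=\Delta$ satisfies
\[
\ell(D)\ge g\Big(\frac d2-11\sqrt{d\ln\Delta}\Big).
\]
In particular, $\ell(D)\ge gd/4$ if $\Delta\le e^{d/2000}$.
\end{theorem}

For bounded $d$ the trivial bound $\ell(D)\ge g-1$ already has the conjectured order. Thus the logarithm in Theorem~\ref{THM-CK} can be deleted, and Conjecture~\ref{CONJ} holds for all regular digraphs. If $\ln\Delta=o(d)$, then Theorem~\ref{THM-indegree} gives $\ell(D)\ge(1/2-o(1))gd$ uniformly in $g$. This applies to every $n$-vertex digraph with $d/\log n\to\infty$. In that range the Chv\'atal--Szemer\'edi bound on the number of vertices is therefore asymptotically met by a single path.

The following construction shows that the constant $1/2$ is best possible for every even $g$.

\begin{proposition}[\cite{CK}]\label{PROP-sharp}
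For all $d\ge1$ and all even $g\ge2$ there is a digraph $D$ with girth $g$, $\delta^+(D)=d$, $\Delta^-(D)\le d^2$ and $\ell(D)<g(d+2)/2$.
\end{proposition}

We recall the short proof. Take a set $X$ of $d+1$ vertices. For each $v\in X$ put $U_{v,0}=\{v\}$, and add disjoint sets $U_{v,1},\dots,U_{v,g/2-1}$ of $d$ new vertices each. Add all edges from each of these sets to the next one, and all edges from $U_{v,g/2-1}$ to $X\setminus\{v\}$. The degree bounds are clear. Every cycle meets $X$ at least twice and takes $g/2$ steps between consecutive visits, so the girth is $g$. Deleting $X$ from a path leaves at most $d+2$ pieces, each with at most $g/2-1$ vertices. Hence every path has fewer than $g(d+2)/2$ vertices.

We do not prove Conjecture~\ref{CONJ} in full. A factor of order $\log d$ remains when the maximum indegree exceeds $e^{d/2000}$.

\medskip
{\bf Organization.} Section~\ref{SEC-notation} fixes notation and Section~\ref{SEC-sketch} describes the main ideas. Section~\ref{SEC-pre} contains the lemmas common to both proofs. Theorem~\ref{THM-main} is proved in Section~\ref{SEC-main} and Theorem~\ref{THM-indegree} in Section~\ref{SEC-indegree}. We close with some open problems in Section~\ref{SEC-remark}.

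\section{Notation}\label{SEC-notation}

We write $xy$ for an edge from $x$ to $y$, and $N^-(v)$ for the set of inneighbors of $v$. An $(x,y)$-walk is a walk from $x$ to $y$. The distance $\dist(x,y)$ is the least length of an $(x,y)$-walk, and is $\infty$ if there is none. Distances are always measured in the whole digraph $D$. A strong component of a digraph is \emph{initial} if no edge enters it from outside. Every digraph has an initial strong component.

For an integer $h\ge1$, the \emph{$h$-blocks} of $\{1,\dots,m\}$ are the $\lceil m/h\rceil$ intervals $\{1,\dots,h\}$, $\{h+1,\dots,2h\},\dots$, of which the last may be shorter.

From now on $g,d\ge2$ are integers, $D$ is a digraph with girth at least $g$ and $\delta^+(D)\ge d$, and $\ell=\ell(D)$. The following facts are immediate.

\begin{observation}\label{OBS}
\emph{(i)} Every closed walk of positive length has length at least $g$. Hence every walk of length less than $g$ is a path, and $\dist(x,y)+\dist(y,x)\ge g$ whenever $x\ne y$.

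\emph{(ii)} We have $\ell\ge d$, $\ell\ge g-1\ge g/2$ and $\Delta^-(D)\ge d$.
\end{observation}

\section{Proof sketch}\label{SEC-sketch}

The bound $\ell\ge d$ holds because some vertex has all its outneighbors on one path. We aim to make these outneighbors lie far apart on the path, at an average spacing close to $g$.

We grow the path backwards by depth-first search. At each step the unvisited inneighbors of the current first vertex are \emph{offered}, and we choose one of them to extend the path. Whatever choices we make, some vertex is offered $d$ times along a single path (Lemma~\ref{LEM-search}). So it suffices to choose in such a way that no vertex is offered often. If $x$ is offered and we choose $u\ne x$, then $x$ cannot be offered again for $\dist(x,u)$ steps (Lemma~\ref{LEM-wait}). We therefore want a vertex $u$ that is far from all the other offered vertices. If there is one, the step costs nothing. Otherwise we call the step \emph{active}, and some vertex must be left close to our choice.

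\subsection{Moderate indegrees}
Since $\dist(x,u)+\dist(u,x)\ge g$, for any weighting of the offered vertices there is a choice that makes them wait at least $g/2$ steps on average. Multiplicative weights turn this into a bound for every single vertex. The error is logarithmic in the number of vertices offered at active steps. Each active step provides a long detour, and the girth keeps nearby detours disjoint (Lemma~\ref{LEM-join}). So if $\ell$ is small, then the number of active steps is polynomial in $d$, however large $g$ is. This gives Theorem~\ref{THM-indegree}.

\subsection{Arbitrary indegrees}
Now arbitrarily many vertices may be offered, and the sum of all weights is of no use. We replace it by the largest discounted weight of a \emph{chain}, which is a sequence of vertices linked by both short walks and long detours. A chain gives a long path, so chains have at most $d$ vertices. At each step we choose the last vertex of the heaviest offered chain. The key point is that all chains selected during about $g/\log d$ consecutive steps can be joined into one chain. It follows that the potential at most doubles in this time (Claim~\ref{CLM-double}), which gives Theorem~\ref{THM-main}.

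\medskip
Several ingredients are familiar. Depth-first search is used to find long directed paths in \cite{BKS}, and Bollob\'as and Scott \cite{BS} build heavy paths backwards from their last vertex. Multiplicative weights go back to Littlestone and Warmuth \cite{LW}. The update in Section~\ref{SEC-indegree} is the standard one for experts that take part in only some rounds \cite{FSSW,BlumMansour}. The logarithmic range of radii in Section~\ref{SEC-main} is in the spirit of region growing, as used by Seymour \cite{Seymour}. Our proofs do not rely on any result from these papers.

\section{Preparation}\label{SEC-pre}

\subsection{Searching backwards}

\begin{definition}
A \emph{search sequence} with $m$ steps is a sequence $(v_1,N_1,v_2,\dots,N_m,v_{m+1})$ of vertices and vertex sets such that
\[
v_{i+1}\in N_i\subseteq N^-(v_i)\setminus\{v_1,\dots,v_i\}\qquad\text{for }1\le i\le m.
\]
The vertices of $N_i$ are \emph{offered} at step $i$. A \emph{rule} is a function that selects a vertex of $N_i$ given $(v_1,N_1,\dots,v_i,N_i)$. A search sequence \emph{follows} the rule if $v_{i+1}$ is the selected vertex for every $i$.
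\end{definition}

Since $v_{m+1}v_m\cdots v_1$ is a path, every search sequence has $m\le\ell$.

\begin{lemma}\label{LEM-search}
For every rule there is a search sequence that follows the rule and in which some vertex is offered at least $d$ times.
\end{lemma}

\begin{proof}
We visit the vertices of $D$ one at a time, keeping a stack $v_1,\dots,v_i$ of visited vertices and sets $N_1,\dots,N_{i-1}$. If the stack is empty, we visit any unvisited vertex and call it $v_1$. If the top vertex $v_i$ has no unvisited inneighbor, we remove it from the stack. Otherwise we let $N_i$ be the set of unvisited inneighbors of $v_i$, replacing any earlier value of $N_i$. We then visit the vertex that the rule selects from $(v_1,N_1,\dots,v_i,N_i)$ and put it on the stack as $v_{i+1}$. Whenever the stack is non-empty, the stack and the current sets form a search sequence that follows the rule.

Let $x$ be the last vertex to be visited. Just before this happens, all outneighbors of $x$ have been visited. None of them has left the stack, because $x$ is an unvisited inneighbor of each. So the stack $v_1,\dots,v_m$ contains all outneighbors of $x$, and $x$ is added as $v_{m+1}$. Moreover, $x$ was unvisited when each of the current sets $N_1,\dots,N_m$ was defined. Hence $x\in N_i$ whenever $xv_i$ is an edge, and there are at least $d$ such indices $i$.
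\end{proof}

\begin{lemma}\label{LEM-wait}
In any search sequence, if $i<k$ and $x\in N_k$, then $x\ne v_{i+1}$ and $xv_kv_{k-1}\cdots v_{i+1}$ is a path of length $k-i$. In particular, $\dist(x,v_{i+1})\le k-i$.
\end{lemma}

\begin{proof}
The vertex $x$ is an inneighbor of $v_k$ that lies outside $\{v_1,\dots,v_k\}$, and $i+1\le k$.
\end{proof}

\subsection{Active steps}

Let $a>0$ be a real number. For a non-empty set $N\subseteq V(D)$, let $T_a(N)$ be the digraph on $N$ in which $xy$ is an edge if $x\ne y$ and $\dist(x,y)\le a$. For each $N$, fix an initial strong component of $T_a(N)$ and let $H_a(N)$ be its vertex set.

\begin{definition}
A rule has \emph{range} $a$ if at each step $i$ it selects a vertex of $H_i:=H_a(N_i)$. Step $i$ is \emph{active} if $|H_i|\ge2$.
\end{definition}

\begin{lemma}\label{LEM-active}
Consider a search sequence that follows a rule of range $a$.

\emph{(i)} If $x\in N_i\setminus\{v_{i+1}\}$ and $\dist(x,v_{i+1})\le a$, then $x\in H_i$ and step $i$ is active.

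\emph{(ii)} Let step $k$ be active, and let $y\in H_k$, $i<k$ and $p>0$. Then there is a $(y,v_{i+1})$-walk whose length lies between $p$ and $p+a+(k-i)$.
\end{lemma}

\begin{proof}
(i) The edge $xv_{i+1}$ of $T_a(N_i)$ ends in the initial component $H_i$, so it also starts there.

(ii) Every vertex of $H_k$ has an outneighbor in $T_a(N_k)$ that lies in $H_k$. Starting from $y$, follow such edges one after another, and replace each by a shortest path of $D$. These paths have lengths between $1$ and $a$. Stop at the end of the first of them after which the total length is at least $p$. This gives a walk from $y$ to some $y'\in H_k$ with length between $p$ and $p+a$. Now append the path of length $k-i$ from $y'$ to $v_{i+1}$ given by Lemma~\ref{LEM-wait}.
\end{proof}

\subsection{Joining detours}

The next lemma shows that if a sequence of vertices is linked by short walks, then longer walks between consecutive vertices automatically form a path.

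\begin{lemma}\label{LEM-join}
Let $0<p\le q$ and $r\ge0$ satisfy $2q+r<g$. Let $x_1,\dots,x_s$ be vertices such that

\emph{(a)} for each $j<s$ there is an $(x_{j+1},x_j)$-walk $W_j$ with length between $p$ and $q$;

\emph{(b)} $\dist(x_k,x_j)\le r$ whenever $j<k$.

\noindent Then $x_1,\dots,x_s$ are distinct and $s\le\ell/p+1$.
\end{lemma}

\begin{proof}
Suppose that $x_j=x_k$ with $j<k$. Then $W_j$ followed by a shortest $(x_k,x_{j+1})$-path is a closed walk of positive length at most $q+r<g$. This is impossible, so the vertices are distinct.

Each $W_j$ is a path, as $q<g$. Suppose that $W_j$ and $W_k$ share a vertex $z$, where $j<k$. Follow $W_j$ from $x_{j+1}$ to $z$, then $W_k$ from $z$ to $x_k$, and then a shortest path from $x_k$ to $x_{j+1}$. This closed walk has length at most $2q+r<g$, so its length is zero. Thus $z=x_{j+1}=x_k$ and $k=j+1$. It follows that $W_{s-1},\dots,W_1$ together form a path, and its length is at least $(s-1)p$.
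\end{proof}

\section{Arbitrary indegrees}\label{SEC-main}

In this section we prove Theorem~\ref{THM-main}. Put $M=\lceil2\log_2d\rceil+1$, so that
\begin{equation}\label{EQ-M}
M\le4\log_2d\qquad\text{and}\qquad 2^{1-M}\le d^{-2}.
\end{equation}
If $g<16M$, then $\ell\ge d>gd/(64\log_2d)$ and we are done. We are also done if $\ell>gd/8$. So we assume throughout the section that $g\ge16M$ and $\ell\le gd/8$. Let $h=\lfloor g/(16M)\rfloor$. Then $h\ge1$ and
\begin{equation}\label{EQ-h}
\frac{g}{32M}\le h\le\frac{g}{16M}.
\end{equation}

\subsection{Chains and their weights}

For vertices $y$ and $x$, let $\dist^*(y,x)$ be the least length of a $(y,x)$-walk that has length at least $g/4$, or $\infty$ if there is no such walk. Define
\[
\rho(y,x)=\max\{\dist(y,x),\ \dist^*(y,x)-g/4\}.
\]
Thus $\rho(y,x)$ is small if $y$ reaches $x$ both quickly and by a detour of length close to $g/4$. Appending a shortest $(u,x)$-path to both walks shows that
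\begin{equation}\label{EQ-triangle}
\rho(y,x)\le\rho(y,u)+\dist(u,x)\qquad\text{for all vertices }y,u,x.
\end{equation}

\begin{definition}
A \emph{chain} is a non-empty sequence $Q=(x_1,\dots,x_s)$ of vertices such that $\rho(x_k,x_j)\le g/8$ whenever $j<k$. The \emph{radius} of $x_j$ in $Q$ is
\[
r_Q(x_j)=\max_{k>j}\rho(x_k,x_j)\quad\text{for }j<s,\qquad r_Q(x_s)=0.
\]
For a positive function $\mu$ on $V(D)$, the \emph{$\mu$-weight} of $Q$ is
\[
\|Q\|_\mu=\sum_{x\in Q}\mu(x)\,2^{-r_Q(x)/(2h)}.
\]
\end{definition}

\begin{lemma}\label{LEM-chain}
\emph{(i)} The vertices of a chain are distinct, and there are at most $d$ of them.

\emph{(ii)} A non-empty subsequence $Q'$ of a chain $Q$ is a chain, and $r_{Q'}(x)\le r_Q(x)$ for all $x\in Q'$.

\emph{(iii)} If $u$ is the last vertex of a chain $Q$, then $\dist(u,x)\le r_Q(x)$ for all $x\in Q$.
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{LEM-join} with $p=g/4$, $q=3g/8$ and $r=g/8$. It shows that the vertices are distinct and that their number is at most $4\ell/g+1\le d/2+1\le d$. Parts (ii) and (iii) follow from the definitions.
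\end{proof}

\subsection{The rule}

We define a rule of range $h$. Say that $x$ is \emph{charged} at step $i$ if
\[
x\in N_i\setminus\{v_{i+1}\}\qquad\text{and}\qquad\dist(x,v_{i+1})\le h.
\]
By Lemma~\ref{LEM-active}(i), vertices are charged only at active steps, and those charged at step $i$ lie in $H_i$. Let
\[
\mu_i(x)=(7/6)^{c_i(x)},
\]
where $c_i(x)$ is the number of steps before step $i$ at which $x$ was charged.

At step $i$, let $P_i$ be a chain of largest $\mu_i$-weight among the chains with all vertices in $H_i$, with ties broken in some fixed way. Such a chain exists, because a single vertex is a chain. \emph{The rule selects the last vertex of $P_i$.} Write $w_i=\|P_i\|_{\mu_i}$.

Fix a search sequence with $m$ steps that follows this rule. For $1\le i\le m+1$ let
\[
\Psi_i=\max\{\|Q\|_{\mu_i}: Q\text{ is a chain in }D\}.
\]
Both $\mu_i(x)$ and $\Psi_i$ are non-decreasing in $i$. By Lemma~\ref{LEM-chain}(i), and since single vertices are chains, we have
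\begin{equation}\label{EQ-psi}
\Psi_1\le d\qquad\text{and}\qquad\mu_i(x)\le\Psi_i\quad\text{for all }i\text{ and }x.
\end{equation}

\begin{claim}\label{CLM-step}
If step $i$ is active, then $\Psi_{i+1}\le\Psi_i+w_i/6$. Otherwise $\Psi_{i+1}=\Psi_i$.
\end{claim}

\begin{proof}
If step $i$ is not active, then $\mu_{i+1}=\mu_i$. Suppose that it is active. Let $Q$ be any chain, and let $Q'$ be the subsequence formed by its vertices in $H_i$. If $Q'$ is empty, then the weight of $Q$ does not change. Otherwise Lemma~\ref{LEM-chain}(ii) and the choice of $P_i$ give
\[
\|Q\|_{\mu_{i+1}}-\|Q\|_{\mu_i}\le\frac16\sum_{x\in Q'}\mu_i(x)\,2^{-r_Q(x)/(2h)}\le\frac16\|Q'\|_{\mu_i}\le\frac{w_i}6.\qedhere
\]
\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{CLM-double}
If $\{i_0,\dots,i_1\}$ is an $h$-block of $\{1,\dots,m\}$, then $\Psi_{i_1+1}\le2\Psi_{i_0}$.
\end{claim}

\begin{proof}
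Let $I$ be the set of active steps in the block. By Claim~\ref{CLM-step} we may assume $I\ne\emptyset$. Write $\mu=\mu_{i_1+1}$ and $\Psi=\Psi_{i_1+1}$. We will show that
\begin{equation}\label{EQ-sum}
\sum_{i\in I}w_i\le3\Psi.
\end{equation}
Claim~\ref{CLM-step} then gives $\Psi\le\Psi_{i_0}+\Psi/2$, as required.

For $i\in I$, obtain $P_i'$ from $P_i$ by deleting every vertex $x$ with $r_{P_i}(x)>g/8-2h$. The last vertex of $P_i$ is kept, since its radius is $0$ and $2h\le g/8$. Let $Q$ be the concatenation of the sequences $P_i'$ for $i\in I$, in increasing order of $i$.

We first check that $Q$ is a chain. Let $x\in P_i'$, and let $y$ come after $x$ in $Q$. If $y$ is a term of $P_i'$, then $\rho(y,x)\le r_{P_i}(x)$. Otherwise $y$ is a term of $P_k'$ for some $k\in I$ with $i<k$. Then $y\in H_k$ and $k-i\le h$. Lemma~\ref{LEM-wait} gives $\dist(y,v_{i+1})\le h$, and Lemma~\ref{LEM-active}(ii) with $p=g/4$ gives $\dist^*(y,v_{i+1})\le g/4+2h$. Hence $\rho(y,v_{i+1})\le2h$. As $v_{i+1}$ is the last vertex of $P_i$, it follows from \eqref{EQ-triangle} and Lemma~\ref{LEM-chain}(iii) that
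\[
\rho(y,x)\le2h+\dist(v_{i+1},x)\le2h+r_{P_i}(x).
\]
In both cases $\rho(y,x)\le r_{P_i}(x)+2h\le g/8$. So $Q$ is a chain, and
\begin{equation}\label{EQ-radius}
r_Q(x)\le r_{P_i}(x)+2h\qquad\text{for all }i\in I\text{ and }x\in P_i'.
\end{equation}

Next we bound the weight of the deleted vertices. Every $P_i'$ is non-empty, so Lemma~\ref{LEM-chain}(i) applied to $Q$ gives $|I|\le d$. Each $P_i$ has at most $d$ vertices, so at most $d^2$ deletions were made. By \eqref{EQ-psi}, \eqref{EQ-h} and \eqref{EQ-M}, a vertex $x$ deleted from $P_i$ contributes to $w_i$ at most
\[
\mu_i(x)\,2^{-(g/8-2h)/(2h)}\le\Psi\,2^{1-g/(16h)}\le\Psi\,2^{1-M}\le\Psi/d^2.
\]
Thus the deleted vertices contribute at most $\Psi$ to $\sum_{i\in I}w_i$. Using \eqref{EQ-radius} and $\mu\ge\mu_i$, we obtain
\[
\Psi\ge\|Q\|_\mu\ge\frac12\sum_{i\in I}\sum_{x\in P_i'}\mu_i(x)\,2^{-r_{P_i}(x)/(2h)}\ge\frac12\Big(\sum_{i\in I}w_i-\Psi\Big).
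\]
This is \eqref{EQ-sum}.
\end{proof}

\subsection{Proof of Theorem \ref{THM-main}}

By Lemma~\ref{LEM-search} there is a search sequence that follows our rule and in which some vertex $x$ is offered at least $d$ times. Let $m\le\ell$ be its number of steps, and let $b=\lceil m/h\rceil$ be the number of $h$-blocks.

If $x$ is offered at two steps $i<k$ of the same block, then $x$ is charged at step $i$ by Lemma~\ref{LEM-wait}. So in each block, $x$ is charged at all but at most one of the steps at which it is offered. Hence $x$ is charged at least $d-b$ times. By \eqref{EQ-psi} and Claim~\ref{CLM-double},
\[
(7/6)^{d-b}\le\mu_{m+1}(x)\le\Psi_{m+1}\le2^bd.
\]
Since $\log_2(7/6)>2/9$, this yields
\[
d\le\frac{11}2\,b+\frac92\log_2d.
\]
Put $L=(\ell/g)\log_2d$. As $\ell/g\ge1/2$, we have $1\le\log_2d\le2L$. By \eqref{EQ-h} and \eqref{EQ-M},
\[
b\le\frac\ell h+1\le\frac{32M\ell}g+1\le130L.
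\]
Therefore $d\le715L+9L<800L$, which is the required bound on $\ell$. \qed

\section{Moderate indegrees}\label{SEC-indegree}

In this section we prove Theorem~\ref{THM-indegree}. Recall that $\Delta\ge d\ge2$. Put
\[
\varepsilon=\sqrt{(\ln\Delta)/d},
\]
so that $\varepsilon d=\sqrt{d\ln\Delta}\ge1$. We must show that $\ell/g\ge d/2-11\varepsilon d$. Hence we may assume that $\varepsilon\le1/22$ and $\ell\le gd/2$. Let $a=(1/2-\varepsilon)g$.

\subsection{There are few active steps}

\begin{lemma}\label{LEM-few}
A search sequence that follows a rule of range $a$ has at most $15d^2/\varepsilon^2$ active steps.
\end{lemma}

\begin{proof}
If $g<4/\varepsilon$, then there are at most $\ell<2d/\varepsilon$ steps in all. So assume that $g\ge4/\varepsilon$, and let $h=\lfloor\varepsilon g/4\rfloor\ge\varepsilon g/8$. The number of $h$-blocks is at most $\ell/h+1\le5d/\varepsilon$.

Let $i_1<\dots<i_s$ be the active steps in one block, and put $x_j=v_{i_j+1}\in H_{i_j}$. By Lemma~\ref{LEM-wait}, we have $\dist(x_k,x_j)\le h\le\varepsilon g/4$ whenever $j<k$. By Lemma~\ref{LEM-active}(ii), for each $j<s$ there is an $(x_{j+1},x_j)$-walk with length between $\varepsilon g/4$ and
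\[
\varepsilon g/4+a+h\le(1-\varepsilon)g/2.
\]
So Lemma~\ref{LEM-join} applies with $p=r=\varepsilon g/4$ and $q=(1-\varepsilon)g/2$. It gives $s\le4\ell/(\varepsilon g)+1\le3d/\varepsilon$. Multiplying by the number of blocks proves the lemma.
\end{proof}

\subsection{The rule}

For vertices $x\ne u$ let $t(x,u)=\min\{\dist(x,u)/g,\,1\}$, and let $t(u,u)=1$. By Observation~\ref{OBS}(i),
\begin{equation}\label{EQ-sym}
t(x,u)+t(u,x)\ge1\qquad\text{for all vertices }x,u.
\end{equation}

We define a rule of range $a$ together with positive weights $\mu_i$, starting from $\mu_1\equiv1$. If step $i$ is not active, then the rule selects the only vertex of $H_i$, and $\mu_{i+1}=\mu_i$. Suppose that step $i$ is active. By \eqref{EQ-sym},
\[
\sum_{u\in H_i}\mu_i(u)\sum_{x\in H_i}\mu_i(x)\Big(\frac12-t(x,u)\Big)
=\frac12\sum_{x,u\in H_i}\mu_i(x)\mu_i(u)\big(1-t(x,u)-t(u,x)\big)\le0.
\]
So the rule can select a vertex $v_{i+1}\in H_i$ with
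\begin{equation}\label{EQ-choice}
\sum_{x\in H_i}\mu_i(x)\Big(\frac12-t(x,v_{i+1})\Big)\le0.
\end{equation}
We then set
\[
\mu_{i+1}(x)=\mu_i(x)\Big(1+\varepsilon\Big(\frac12-t(x,v_{i+1})\Big)\Big)\quad\text{for }x\in H_i,
\]
and $\mu_{i+1}(x)=\mu_i(x)$ for all other vertices $x$.

\subsection{Proof of Theorem \ref{THM-indegree}}

By Lemma~\ref{LEM-search} there is a search sequence that follows this rule and in which some vertex $x$ is offered at least $d$ times. Let $m\le\ell$ be its number of steps, and let $J$ be the set of steps at which $x$ is offered. We estimate
\[
S=\sum_{i\in J}t(x,v_{i+1})
\]
in two ways. If $i<k$ are consecutive elements of $J$, then $t(x,v_{i+1})\le(k-i)/g$ by Lemma~\ref{LEM-wait}. The last element of $J$ contributes at most $1$. Hence
\begin{equation}\label{EQ-upper}
S\le\ell/g+1.
\end{equation}

For the lower bound, let $A$ be the union of the sets $H_i$ over all active steps $i$. Each $H_i$ lies in $N^-(v_i)$. So Lemma~\ref{LEM-few} and $2\le d\le\Delta$ give
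\[
|A|\le\frac{15\Delta d^2}{\varepsilon^2}=\frac{15\Delta d^3}{\ln\Delta}\le22\Delta^4\le\Delta^9.
\]
By \eqref{EQ-choice}, the sum $\sum_{y\in A}\mu_i(y)$ does not increase with $i$, and initially it equals $|A|$. Vertices outside $A$ keep weight $1$. In either case, $\mu_{m+1}(x)\le\Delta^9$.

Let $J'\subseteq J$ be the set of active steps $i$ with $x\in H_i$. We have $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, and $|1/2-t(x,u)|\le1/2$ for all $u$. Therefore
\[
9\ln\Delta\ge\ln\mu_{m+1}(x)\ge\varepsilon\sum_{i\in J'}\Big(\frac12-t(x,v_{i+1})\Big)-\frac{\varepsilon^2}4|J'|.
\]
As $\ln\Delta=\varepsilon^2d$, this rearranges to
\[
\sum_{i\in J'}t(x,v_{i+1})\ge\Big(\frac12-\frac\varepsilon4\Big)|J'|-9\varepsilon d.
\]
If $i\in J\setminus J'$, then by Lemma~\ref{LEM-active}(i) either $x=v_{i+1}$ or $\dist(x,v_{i+1})>a$. In both cases $t(x,v_{i+1})\ge1/2-\varepsilon$. Thus
\[
S\ge\Big(\frac12-\varepsilon\Big)|J|-9\varepsilon d\ge\frac d2-10\varepsilon d.
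\]
Together with \eqref{EQ-upper} and $1\le\varepsilon d$, this gives $\ell/g\ge d/2-11\varepsilon d$. Finally, if $\Delta\le e^{d/2000}$, then $11\varepsilon\le11/\sqrt{2000}<1/4$, and so $\ell\ge gd/4$. \qed

\section{Concluding remarks}\label{SEC-remark}

We have shown that the least possible length of a longest path, among digraphs with girth at least $g$ and minimum outdegree at least $d$, is $gd$ up to a factor $O(\log d)$. When the maximum indegree is subexponential in $d$ and $g$ is even, it is $(1/2+o(1))gd$.

The logarithm in Theorem~\ref{THM-main} enters at one point. Joining chains increases radii by $2h$, while a chain is only known to give a path as long as its radii stay below a fixed fraction of $g$. The vertices that pass this limit must have negligible weight, and this forces $h=O(g/\log d)$. By Theorem~\ref{THM-indegree}, the following is all that remains of Conjecture~\ref{CONJ}.

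\begin{problem}
Does Conjecture~\ref{CONJ} hold for digraphs whose maximum indegree exceeds $e^{d/2000}$?
\end{problem}

For odd $g$, Proposition~\ref{PROP-sharp} applied with $g+1$ gives digraphs with longest path of length about $(g+1)d/2$. For $g=3$ this is asymptotically optimal by \cite{RXY,Elementary}.

\begin{problem}
Let $g\ge5$ be odd. Does every digraph with girth at least $g$ and minimum outdegree at least $d$ have a path of length $((g+1)/2-o(1))d$ as $d\to\infty$?
\end{problem}

In view of \cite{WWZ}, one may also consider other orientations of a path. Replace each vertex of a directed $g$-cycle by $d$ independent vertices. The resulting digraph has girth $g$, but for $g\ge3$ it has no antidirected path on more than $2d$ vertices. So the answer must depend on the orientation.

\begin{problem}
Which orientations of a path of length $\Omega(gd/\log d)$ appear in every digraph of girth at least $g$ whose indegrees and outdegrees are all at least $d$?
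\end{problem}

\end{document}
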